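\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\pb}[1]{\left\{#1\right\}}
\newcommand{\pp}[2]{\frac{\partial#1}{\partial#2}}
\newcommand{\X}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbR}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{Superintegrability and integrable discretizations of the\\
systems associated with multi-sums of products}
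\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that all Hamiltonian vector fields defined by the multi-sums of products $z_k$ are superintegrable, in every
dimension, and we determine their rational first integrals. We characterize the Hamiltonians of these systems which
have a birational discretization preserving the Poisson structure and the Liouville integrals, and we prove that
the Kahan discretization of the full quadratic vector field is Liouville integrable and superintegrable.
\end{abstract}

\section{Introduction}
Some Hamiltonian systems have more constants of motion than Liouville's theorem asks for. The oldest example is
the Kepler problem, where the Laplace-Runge-Lenz vector brings their number to one less than the dimension of the
phase space. Such systems are called superintegrable. A more recent example is the non-periodic Toda lattice, which
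was linearised by Moser \cite{Mos} and for which additional, transcendental, integrals were found in \cite{ADS}.
With the rise of discrete integrable systems a second question has come to be asked about every integrable vector
field: can its flow be approximated by maps, preferably birational, which are themselves integrable? We refer to
\cite{Sur} for a systematic account. For quadratic vector fields a natural candidate was proposed by Kahan
\cite{Kah}. It is not integrable in general, but it is so in many examples.

Multi-sums of products arose as integrals of periodic reductions of lattice equations \cite{TKQ}. Van der Kamp,
Kouloukas, Quispel, Tran and Vanhaecke \cite{KKQTV} singled out $n$ of them, $z_1,\dots,z_n$, and showed that they
define two Liouville integrable systems on $\bbR^n$, the $\Upsilon$-systems. They went further for one of the vector
fields, the quadratic vector field $\X_{z_3}$. Using rational integrals, they proved that it is superintegrable for
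odd $n$ and non-commutative integrable of rank $2$ for even $n$. They also proved that a Lotka-Volterra subsystem
of $\X_{z_3}$, of dimension $[(n+1)/2]$, has a superintegrable and Liouville integrable Kahan discretization. This
subsystem has since been generalized and deformed in several directions \cite{KQV,DEKV,EKV,KMQ,MKQ}. As far as we
know, the results on the $\Upsilon$-systems themselves have not been extended.

Here we treat all vector fields $\X_{z_k}$, on the full phase space. Separated variables are introduced in Section
\ref{sec:sep}. In Section \ref{sec:int} we prove that $\X_{z_k}$ is superintegrable \emph{for all $k$ and all $n$},
with $n-1$ integrals that are smooth on the whole of $\bbR^n$ (Theorem \ref{thm:super}). For $k\geq4$, and for
$k=3$ with $n$ even, some of these integrals are transcendental. We show that this cannot be avoided, by finding the
exact number of meromorphic integrals (Theorem \ref{thm:rat}). In Section \ref{sec:disc} we characterize the
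Hamiltonians, rational in the Liouville integrals, that have a birational discretization preserving the original
bracket and the original integrals (Theorem \ref{thm:disc}). It turns out that $\X_{z_k}$ has such discretizations,
of arbitrarily high order, except when $n$ is even and $k\geq5$ is odd, in which case it has none (Theorem
\ref{thm:zk}). In Section \ref{sec:quad} we replace the rational integrals of $\X_{z_3}$ by polynomials of degree at
most four, and we show that the Kahan discretization of the complete $n$-dimensional vector field is birationally
conjugate to one of the maps of Section \ref{sec:disc}, hence Liouville integrable and superintegrable (Theorem
\ref{thm:kahan}).

Several of our tools are classical. The bracket (\ref{eq:QP}) below is the Atiyah-Hitchin bracket on rational
functions \cite{AH}, whose role in the Toda lattice is explained in \cite{FG,Van}, and the separated variables are
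those of Moser and Sklyanin \cite{Mos,Skl}. The idea of building extra integrals from variables that evolve linearly
in time has been used for the Toda lattice \cite{ADS} and for peakons \cite{HI}. Further credits are given where
they apply.

\section{The $\Upsilon$-systems and separation of variables}\label{sec:sep}
\subsection{The polynomials $z_k$ and continuants}
Let $z_0:=1$ and, for $k\geq1$,
\begin{equation}\label{eq:z}
  z_k=z_k^{(n)}:=\sum_{\substack{1\leq i_1<\cdots<i_k\leq n\\ i_j\equiv j\bmod 2}}x_{i_1}x_{i_2}\cdots x_{i_k}\;.
\end{equation}
We equip $\bbR^n$ with the bracket
\begin{equation}\label{eq:PB}
  \pb{x_i,x_j}:=\delta_{i+1,j}-\delta_{i,j+1}\;,
\end{equation}
and we write $\X_H:=\pb{\cdot\,,H}$. For odd $n$ the function $z_1$ is a Casimir, and for even $n$ we have
$\X_{z_1}=-\p/\p x_n$. The \emph{odd $\Upsilon$-system} consists of $z_1,z_3,\dots$, and the \emph{even
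$\Upsilon$-system} of $z_2,z_4,\dots$, together with $z_1$ if $n$ is odd. We call these $\lceil n/2\rceil$ functions
the \emph{Liouville integrals} of the system. We use the following facts from \cite[Section 2]{KKQTV}: the map
$x\mapsto(z_1,\dots,z_n)$ is birational, and it is a local diffeomorphism wherever $x_1x_2\cdots x_{n-1}\neq0$.

Consider the polynomials $K_n(\la):=\sum_{0\leq 2j\leq n}z^{(n)}_{n-2j}\la^j$. The variable $x_n$ occurs in
$z_k^{(n)}$ only when $k\equiv n\bmod2$, and then $z_k^{(n)}=z_k^{(n-1)}+x_nz_{k-1}^{(n-1)}$. It follows that the
$K_n$ are continuants,
\begin{equation}\label{eq:cont}
  K_0=1\;,\qquad K_1=x_1\;,\qquad K_n=x_nK_{n-1}+\la K_{n-2}\;,
\end{equation}
and that $z_0,\dots,z_n$ are the coefficients of $K_n$ and $K_{n-1}$. Notice that $\deg K_n=[n/2]$ and
$K_n(0)=x_1\cdots x_n$. The first part of the next lemma is a generating form of the brackets in \cite{KKQTV}.
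\begin{lemma}\label{lma:K}
For all $n\geq1$ we have $\pb{K_n(\la),K_n(\mu)}=0$ and
\begin{equation}\label{eq:W}
  \pb{K_{n-1}(\la),K_n(\mu)}=W_n:=\frac{K_n(\la)K_{n-1}(\mu)-K_n(\mu)K_{n-1}(\la)}{\la-\mu}\;.
\end{equation}
Up to sign, the resultant of $K_n$ and $K_{n-1}$ is the monomial
$R:=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$.
\end{lemma}
\begin{proof}
We use induction, the case $n=1$ being clear. The function $W_n$ is symmetric in $\la$ and $\mu$, and
(\ref{eq:cont}) gives
\begin{equation}\label{eq:Wrec}
  W_{n+1}=K_{n-1}(\la)K_n(\mu)-\mu W_n=K_{n-1}(\mu)K_n(\la)-\la W_n\;.
\end{equation}
Since $\pb{K_n,x_{n+1}}=\p K_n/\p x_n=K_{n-1}$ and $\pb{K_{n-1},x_{n+1}}=0$, the induction hypothesis yields
\begin{align*}
  \pb{K_n(\la),K_{n+1}(\mu)}&=K_{n-1}(\la)K_n(\mu)-\mu W_n=W_{n+1}\;,\\
  \pb{K_{n+1}(\la),K_{n+1}(\mu)}&=x_{n+1}\bigl(W_{n+1}-K_n(\la)K_{n-1}(\mu)+\la W_n\bigr)=0\;.
\end{align*}
Finally, $K_n\equiv\la K_{n-2}$ modulo $K_{n-1}$, and both sides have the same degree. Hence
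$\Res(K_{n-1},K_n)=\pm K_{n-1}(0)\Res(K_{n-1},K_{n-2})$, which leads to the formula for $R$.
\end{proof}

\subsection{Separated variables}
We fix one of the two $\Upsilon$-systems. Let $P$ be the one of $K_n,K_{n-1}$ whose coefficients are the $z_k$ with
$k$ even (for the even system) or odd (for the odd system), and let $Q$ be the other one. Whichever of the two $P$
is, (\ref{eq:W}) reads
\begin{equation}\label{eq:QP}
  \pb{Q(\la),P(\mu)}=\frac{P(\la)Q(\mu)-P(\mu)Q(\la)}{\la-\mu}\;.
\end{equation}
We assume that $d:=\deg P\geq1$ and we define $\xi_j$ and $\eta_j$ by
$$
  P(\la)=c\prod_{j=1}^d(\la+\xi_j)\;,\qquad \eta_j:=Q(-\xi_j)\;,
$$
where $c=1$ for the even system and $c=z_1$ for the odd system. Denoting the elementary symmetric functions by
$e_s$, the coefficients of $P$ are
\begin{equation}\label{eq:zk}
  z_k=c\,e_s(\xi)\;,\qquad s:=[k/2]\;.
\end{equation}
There are three cases.
\begin{enumerate}
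\item[(a)] The even system with $n=2d$. Here $\deg Q=d-1$.
\item[(b)] Either system with $n=2d+1$. Here $\deg Q=d$, and $Q$ has leading coefficient $z_1$ or $1$.
\item[(c)] The odd system with $n=2d+2$. Here $Q=\la^{d+1}+z_2\la^d+\cdots$.
\end{enumerate}
The \emph{separated variables} are the $\xi_j$ and $\eta_j$, supplemented by $z_1$ in case (b) and by $z_1,z_2$ in
case~(c). We put $\kk:=\bbR$ in case (a) and $\kk:=\bbR(z_1)$ in cases (b) and (c).

Let $\cK:=\bbR(x)=\bbR(z)$ and let $\cL$ be the splitting field of $P$ over $\cK$. The bracket extends uniquely to
$\cL$. By Lagrange interpolation, $P$ and $Q$ are rational in the $n$ separated variables. These variables
therefore generate $\cL$ and are algebraically independent. The symmetric group $S_d$ acts on $\cL$ by permuting
the pairs $(\xi_j,\eta_j)$. It fixes $\cK$, and $[\cL:\cK]\leq d!$, so that $\cK=\cL^{S_d}$. The field generated by
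the Liouville integrals is $\cF:=\kk(\xi)^{S_d}$.

\begin{prop}\label{prp:sep}
Up to skew-symmetry, the non-zero brackets between the separated variables are $\pb{\eta_j,\xi_j}=\eta_j$ and, in
case {\rm(c)}, $\pb{z_1,z_2}=z_1$. Thus, for $H\in\kk(\xi)$,
\begin{equation}\label{eq:XH}
  \X_H=\sum_{j=1}^d\pp H{\xi_j}\,\eta_j\pp{}{\eta_j}-z_1\pp H{z_1}\pp{}{z_2}\;,
\end{equation}
where the last term is present in case {\rm(c)} only.
\end{prop}
\begin{proof}
The $\xi_j$ and $c$ are in involution, because the coefficients of $P$ are. We may therefore put $\la=-\xi_j$ in
(\ref{eq:QP}), which gives $\pb{\eta_j,P(\mu)}=\eta_jP(\mu)/(\mu+\xi_j)$. Dividing by $P(\mu)$ and comparing
partial fractions, we get $\pb{\eta_j,\xi_i}=\delta_{ij}\eta_j$ and $\pb{\eta_j,c}=0$. For $i\neq j$, the chain rule
and $\pb{Q(\la),Q(\mu)}=0$ give
$$
  \pb{\eta_i,\eta_j}=-Q'(-\xi_i)\pb{\xi_i,\eta_j}-Q'(-\xi_j)\pb{\eta_i,\xi_j}=0\;.
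$$
In case (b), $z_1$ is a Casimir. In case (c), the coefficient of $\la^d$ in (\ref{eq:QP}) is
$\pb{z_2,P(\mu)}=-P(\mu)$. Hence $\pb{z_1,z_2}=z_1$ and $\pb{z_2,\xi_j}=0$. As $z_2$ is a coefficient of $Q$, also
$\pb{z_2,\eta_j}=0$.
\end{proof}

\section{On the first integrals}\label{sec:int}
From now on $2\leq k\leq n$, and the $\Upsilon$-system under consideration is the one with the parity of~$k$.

\subsection{Superintegrability}
We adopt the definition used in \cite{KKQTV}.
\begin{defn}
A vector field in dimension $n$ is \emph{superintegrable} if it has $n-1$ first integrals which are functionally
independent, i.e., whose differentials are independent on a dense open set.
\end{defn}
The monomial $R$ provides us with a clock for all flows at once. Indeed, $R=\pm c^{\deg Q}\eta_1\cdots\eta_d$ by
Lemma \ref{lma:K}, and $\sum_j\p e_s/\p\xi_j=(d-s+1)e_{s-1}$. It follows from (\ref{eq:zk}) and (\ref{eq:XH}) that
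\begin{equation}\label{eq:R}
  \pb{R,z_k}=\kappa R\;,\qquad \kappa:=(d-s+1)\,z_{k-2}\;.
\end{equation}
The polynomial $\Delta:=z_{k-2}P(0)$ is a first integral of $\X_{z_k}$, and it is divisible by
$x_1\cdots x_{n-1}$. On the set $\Delta\neq0$, the function $T:=\kappa^{-1}\log|R|$ is therefore real analytic, and
$\X_{z_k}(T)=1$.

Let $\mathbf q$ be the column vector of the coefficients of $Q$. The right hand side of (\ref{eq:QP}) is linear
in~$Q$, so that $\X_{z_k}(\mathbf q)=M\mathbf q$, where $M$ is a square matrix whose entries are linear in the
coefficients of $P$. In cases (b) and (c), the row of $M$ belonging to the leading coefficient of $Q$ is zero. We set
\begin{equation}\label{eq:hat}
  \hat{\mathbf q}:=\exp(-TM)\,\mathbf q\;,
\end{equation}
and we write $\hat z_i$ for the entry of $\hat{\mathbf q}$ that corresponds to $z_i$.
\begin{thm}\label{thm:super}
For all $2\leq k\leq n$ the vector field $\X_{z_k}$ is superintegrable on $\bbR^n$. A set of $n-1$ functionally
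independent first integrals is given by the Liouville integrals and the functions $e^{-1/\Delta^2}\hat z_i$, where
$z_i$ runs over the remaining polynomials among $z_1,\dots,z_n$, other than $Q(0)$. Extended by zero where
$\Delta=0$, these functions are smooth on $\bbR^n$. They are real analytic where $\Delta\neq0$.
\end{thm}
\begin{proof}
Since $\X_{z_k}(M)=0$ and $\X_{z_k}(T)=1$, we have
$\X_{z_k}(\hat{\mathbf q})=-M\hat{\mathbf q}+\exp(-TM)M\mathbf q=0$. The listed functions are thus analytic first
integrals on the dense set $\Delta\neq0$. There are $n-1$ of them, as $Q(0)$ is not a Liouville integral. Their
smoothness and their independence are proved in Appendix \ref{AA}.
\end{proof}

\subsection{Rational first integrals}
Theorem \ref{thm:super} cannot be improved by asking for analytic, or even meromorphic, integrals on $\bbR^n$. The
last statement below answers, for the higher $\Upsilon$-flows, the question whether the known rational integrals
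generate all of them (see \cite[Question 5]{MKQ}, where it is attributed to Vanhaecke).
\begin{thm}\label{thm:rat}
The maximal number of functionally independent first integrals of $\X_{z_k}$ that are meromorphic near the origin is
$$
  \left\{\begin{array}{cl}
    n-1&\hbox{ if $k=2$, or if $k=3$ and $n$ is odd},\\
    n-2&\hbox{ if $k=3$ and $n$ is even},\\
    \lceil n/2\rceil&\hbox{ if $k\geq4$}.
  \end{array}\right.
$$
This number is attained by rational functions. For $k\geq4$, every rational first integral is a rational function
of the Liouville integrals.
\end{thm}
\begin{proof}
Put $\omega_j:=\p z_k/\p\xi_j$. By (\ref{eq:XH}), $\X_{z_k}=\sum_j\omega_j\eta_j\,\p/\p\eta_j-z_k\,\p/\p z_2$, the
last term again occurring in case (c) only. Let $A/B\in\cL$ be a first integral, where $A$ and $B$ are coprime
polynomials in $\eta$ (and $z_2$) over $\kk(\xi)$. Then $\X_{z_k}(A)=\nu A$ and $\X_{z_k}(B)=\nu B$ for some
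polynomial~$\nu$, and $\nu\in\kk(\xi)$ because $\X_{z_k}$ does not raise degrees. Writing
$A=\sum_aA_a\eta^a$, we obtain
$$
  (a\cdot\omega-\nu)A_a=z_k\,\p A_a/\p z_2\;,
$$
with right hand side $0$ in cases (a) and (b). Comparing degrees in $z_2$, each non-zero $A_a$ lies in $\kk(\xi)$
and has $a\cdot\omega=\nu$. The same holds for $B$. Consequently, the field of first integrals in $\cL$ is generated
over $\kk(\xi)$ by the monomials $\eta^a$ with $a\in\Z^d$ and $a\cdot\omega=0$. Its $S_d$-invariant subfield, which
has the same transcendence degree, is the field of first integrals in $\cK$. Now
$$
  a\cdot\omega=c\sum_{|I|=s-1}\Bigl(\sum_{j\notin I}a_j\Bigr)\prod_{i\in I}\xi_i\;.
$$
\noindent$\bullet$ \underline{$k=2,3$}\quad Then $s=1$ and the condition is $\sum_ja_j=0$. The first integrals in
$\cL$ form the field
\begin{equation}\label{eq:s1}
  \kk(\xi_1,\dots,\xi_d,\eta_2/\eta_1,\dots,\eta_d/\eta_1)\;,
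\end{equation}
of transcendence degree $n-1$ in cases (a) and (b), and $n-2$ in case (c).

\noindent$\bullet$ \underline{$k\geq4$}\quad Then $2\leq s\leq d$, and every sum of $d-s+1$ of the $a_j$ must
vanish. Since $1\leq d-s+1<d$, this forces $a=0$. The first integrals in $\cK$ thus form the field $\cF$.

The argument is equally valid with complex coefficients. To pass to meromorphic functions we use Ziglin's lemma
\cite{Zig,BCRS}: given $r$ functionally independent meromorphic germs at the origin, there exist $r$ polynomials in
these germs whose lowest order homogeneous parts are algebraically independent rational functions. As $\X_{z_k}$ is
homogeneous, the lowest order part of a first integral is a first integral. Hence $r$ independent meromorphic
integrals yield $r$ independent rational ones.
\end{proof}
In particular, the rank $2$ obtained in \cite{KKQTV} for even $n$ is optimal for meromorphic integrals, while it
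drops to $1$ for smooth ones.

\section{Birational Poisson discretizations}\label{sec:disc}
\subsection{The Hamiltonians that can be discretized}
A family of birational maps $x\mapsto\tilde x$ which depends rationally on $\e$ is the same as an automorphism
$f\mapsto\tilde f$ of $\cK(\e)$ over $\bbR(\e)$. As in \cite{KKQTV}, the step size is $2\e$.
\begin{defn}
Let $H\in\cF$. Such a family is an \emph{$\Upsilon$-discretization} of $\X_H$, of order $N\geq1$, if it preserves
the bracket (\ref{eq:PB}) and the Liouville integrals, and if
$\tilde x_i=\exp(2\e\X_H)\,x_i+O(\e^{N+1})$ for all $i$, as series in $\e$ with coefficients in $\cK$. It is
\emph{reversible} if it is inverted by $\e\mapsto-\e$.
\end{defn}
An $\Upsilon$-discretization is in particular a Liouville integrable Poisson map. We look for it in the form
\begin{equation}\label{eq:map}
  \tilde\xi_j=\xi_j\;,\qquad\tilde\eta_j=f_j\eta_j\;,\qquad\tilde z_1=z_1\ \hbox{ in (b), (c)}\;,\qquad
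  \tilde z_2=z_2+g\ \hbox{ in (c)}\;,
\end{equation}
with $f_j,g\in\kk(\xi,\e)$ and $f_j\neq0$. By Proposition \ref{prp:sep}, the only brackets that are not
automatically preserved are $\pb{\eta_i,\eta_j}$ and $\pb{\eta_j,z_2}$. Computing them, one finds that
(\ref{eq:map}) is Poisson if and only if
\begin{align}
  \pp{\log f_j}{\xi_i}&=\pp{\log f_i}{\xi_j}\qquad\hbox{for all $i,j$}\;,\label{eq:P1}\\
  z_1\pp{\log f_j}{z_1}&=-\pp g{\xi_j}\qquad\quad\hbox{for all $j$, in case (c)}\;.\label{eq:P2}
\end{align}
\begin{thm}\label{thm:disc}
Let $H\in\cF$. The vector field $\X_H$ has an $\Upsilon$-discretization if and only if the following two conditions
hold.
\begin{enumerate}
\item[(1)] $H$ is a finite sum $\sum_aH_a(a_1\xi_1+\cdots+a_d\xi_d)$, where $a\in\Z^d$ and each $H_a$ is a rational
  function of one variable with coefficients in $\kk$.
\item[(2)] In case {\rm(c)}, $\p H/\p z_1$ is a polynomial of degree at most one in $\xi$.
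\end{enumerate}
When they hold, $\X_H$ has reversible $\Upsilon$-discretizations of every order.
\end{thm}
\begin{proof}
The necessity of (1) and (2) is proved in Appendix \ref{AB}. Here we construct the maps. Let $E$ be the Taylor
polynomial of degree $N$ of the exponential function and let $C(t):=E(t)/E(-t)$, so that
$$
  C(t)C(-t)=1\;,\qquad \log C(t)=2t+O(t^{N+1})\;.
$$
\underline{Cases (a) and (b).} Averaging (1) over $S_d$, we may assume that $H_a$ is unchanged when the entries of
$a$ are permuted. Define
\begin{equation}\label{eq:f}
  f_j:=\prod_aC\bigl(\e H_a'(a\cdot\xi)\bigr)^{a_j}\;.
\end{equation}
These functions are rational because the $a_j$ are integers. They are permuted by $S_d$ in the same way as the
$\eta_j$. Therefore (\ref{eq:map}) commutes with $S_d$ and restricts to an automorphism of $\cK(\e)$, which is
inverted by $\e\mapsto-\e$. The contribution of $a$ to $\p\log f_j/\p\xi_i$ is $a_ia_j$ times a function that does
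not depend on $i$ and $j$, so (\ref{eq:P1}) holds. Finally, $\log f_j=2\e\,\p H/\p\xi_j+O(\e^{N+1})$. In view of
(\ref{eq:XH}), the map agrees with $\exp(2\e\X_H)$ modulo $\e^{N+1}$ on the separated variables, hence on all of
$\cL$.

\noindent\underline{Case (c).} Let $H^0$ be obtained from $H$ by giving $z_1$ a real value at which all terms in (1)
are defined. Then $H^0$ satisfies (1) with real coefficients, and (\ref{eq:f}) associates to it functions $f_j^0$
which do not depend on $z_1$. By (2), the second derivatives of $H$ with respect to $\xi$ do not depend on $z_1$.
The symmetric function $H-H^0$ is thus affine in $\xi$, say $H=H^0+A(z_1)+B(z_1)e_1(\xi)$. We set
\begin{equation}\label{eq:fc}
  f_j:=C(\e B)f_j^0\;,\qquad g:=-z_1\Bigl(2\e A'+e_1(\xi)\pp{}{z_1}\log C(\e B)\Bigr)\;.
\end{equation}
Then (\ref{eq:P1}) and (\ref{eq:P2}) hold. The function $g$ is rational, symmetric in $\xi$ and odd in $\e$, and
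$g=-2\e z_1\,\p H/\p z_1+O(\e^{N+1})$. We conclude as before.
\end{proof}
Multiplying $\eta_j$ by a fixed rational function of $\xi_j$ is the familiar mechanism behind B\"acklund
transformations, cf.\ \cite{KS}. It accounts for the Hamiltonians $\sum_jH_1(\xi_j)$, which is not enough for the
$z_k$ with $k\geq4$. Products over the weights of a representation, similar to (\ref{eq:f}), occur in Teleman's
construction of Coulomb branches \cite{Tel}.

\subsection{Discretization of the vector fields $\X_{z_k}$}
For $J\subset\{1,\dots,d\}$ we write $\xi_J:=\sum_{j\in J}\xi_j$.
\begin{thm}\label{thm:zk}
Let $2\leq k\leq n$. If $n$ is even and $k\geq5$ is odd, then $\X_{z_k}$ has no $\Upsilon$-discretization. In all
other cases it has reversible $\Upsilon$-discretizations of every order, which preserve all its rational first
integrals. They are given by {\rm(\ref{eq:map})} with
\begin{equation}\label{eq:fzk}
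  f_j=\prod_{J\ni j,\ |J|\leq s}C\bigl(\e c\,\gamma_{|J|}\,\xi_J^{s-1}\bigr)\;,\qquad
  \gamma_r:=\frac{(-1)^{s-r}}{(s-1)!}\binom{d-r}{s-r}\;,
\end{equation}
and, when $n$ is even and $k=3$, with $g=-z_3\,\p\log C(\e z_1)/\p z_1$.
\end{thm}
\begin{proof}
For a set $I$ with $s$ elements, the polarization identity reads
$s!\prod_{i\in I}\xi_i=\sum_{J\subset I}(-1)^{s-|J|}\xi_J^s$. Summing over $I$ we get
$$
  z_k=c\,e_s(\xi)=\frac cs\sum_{1\leq|J|\leq s}\gamma_{|J|}\,\xi_J^s\;,
$$
so that condition (1) always holds. In case (c) we have $\p z_k/\p z_1=e_s(\xi)$, and condition (2) holds if and
only if $s=1$. The formulas are (\ref{eq:f}) and (\ref{eq:fc}), the latter with $H^0=A=0$ and $B=z_1$. For $k\geq4$
the rational first integrals form the field $\cF$, by Theorem \ref{thm:rat}. For $k=2,3$ all $f_j$ are equal, so the
field (\ref{eq:s1}) is fixed.
\end{proof}
The simplest choice is $C(t)=(1+t)/(1-t)$, which gives maps of order two. For example, for $n=k=4$ we get
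$f_j=C(\e z_2)/C(\e\xi_j)$. This means that $z_2,z_4$ are fixed and that $\tilde z_1,\tilde z_3$ are determined by
$$
  (1-\e\la)(\tilde z_1\la+\tilde z_3)\equiv\frac{1+\e z_2}{1-\e z_2}\,(1+\e\la)(z_1\la+z_3)
  \pmod{\la^2+z_2\la+z_4}\;.
$$
For $k=3$ and any $n\geq3$ the same choice gives a map, which we denote by $\Lambda_\e$:
\begin{equation}\label{eq:Lambda}
  \tilde\eta_j=\frac{1+\e z_1}{1-\e z_1}\,\eta_j\;,\qquad\hbox{and}\qquad
  \tilde z_2=z_2-\frac{2\e z_3}{1-\e^2z_1^2}\quad\hbox{if $n$ is even}.
\end{equation}
\begin{remark}
In the exceptional case the obstruction lies entirely in the last coordinate, because the first $n-1$ components of
$\X_{z_k}$ form the vector field $\X_{z_k}$ in dimension $n-1$, to which (\ref{eq:fzk}) applies. Condition (1) is
also a true restriction. For instance, it fails for $H=1/z_4$ when $n\geq6$, since the poles of $H$ then lie on an
irreducible quadric in $\xi$, and not on hyperplanes.
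\end{remark}

\section{On the quadratic vector fields}\label{sec:quad}
Let $n=2m-1$ or $n=2m$, with $m\geq2$. We use the linear coordinates
$$
  u_\ell:=x_1+x_3+\cdots+x_{2\ell-1}\quad(\ell\leq m)\;,\qquad v_\ell:=x_{2\ell}\quad(2\ell\leq n)\;,
$$
and we write $h:=u_m=z_1$. The only non-zero brackets are $\pb{u_\ell,v_\ell}=1$. From (\ref{eq:z}) we have
$z_2=\sum_\ell u_\ell v_\ell$ and $z_3=\sum_{\ell<m}u_\ell(h-u_\ell)v_\ell$. Hence $\X_{z_3}$ is given by $\dot h=0$
and
\begin{equation}\label{eq:quad}
  \dot u_\ell=u_\ell(h-u_\ell)\;,\qquad\dot v_\ell=(2u_\ell-h)v_\ell\quad(\ell<m)\;,\qquad
  \dot v_m=-\sum_{\ell<m}u_\ell v_\ell\;,
\end{equation}
where the last equation is to be omitted for odd $n$. The equations for the $u_\ell$ form the Lotka-Volterra
subsystem of \cite{KKQTV}. If the odd-numbered $x_i$ are read as masses and the even-numbered ones as the distances
between them, (\ref{eq:quad}) describes the multi-peak solutions of the Hunter-Saxton equation, cf.\ \cite{BSS}.

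\subsection{Polynomial first integrals}
For $k=3$ the integrals of Section \ref{sec:int} can be chosen in a much simpler form.
\begin{prop}\label{prp:poly}
The $2m-2$ polynomials
\begin{equation}\label{eq:IJ}
  h\;,\qquad I_\ell:=u_\ell(h-u_\ell)v_\ell\quad(1\leq\ell<m)\;,\qquad
  J_\ell:=x_{2\ell}x_{2\ell+1}^2x_{2\ell+2}\quad(1\leq\ell<m-1)
\end{equation}
are functionally independent first integrals of $\X_{z_3}$. For odd $n$, this vector field is therefore
superintegrable with polynomial integrals of degree at most four. For even $n$, one more independent first integral
is $x_1^2x_2\exp(z_1z_2/z_3)$.
\end{prop}
\begin{proof}
By (\ref{eq:quad}), the logarithmic derivatives of $u_\ell$, $h-u_\ell$, $v_\ell$ and
$x_{2\ell+1}=u_{\ell+1}-u_\ell$ are $h-u_\ell$, $-u_\ell$, $2u_\ell-h$ and $h-u_\ell-u_{\ell+1}$, respectively. It
follows that $\dot I_\ell=\dot J_\ell=0$. We may use the $I_\ell$ as local coordinates in place of the $v_\ell$. The
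quotient $J_\ell/(I_\ell I_{\ell+1})$ is a function of $h,u_\ell,u_{\ell+1}$ which effectively depends on
$u_{\ell+1}$, and this proves the independence. For even $n$ we have $\dot z_2=-z_3$ and
$(x_1^2x_2)^{\displaystyle\cdot}=z_1x_1^2x_2$. This gives the last integral, which is the only one that depends
on~$x_n$.
\end{proof}

\subsection{Kahan discretization}
Kahan's method replaces $\dot x$ by $(\tilde x-x)/(2\e)$ and each product $ab$ by $(a\tilde b+\tilde ab)/2$. It
commutes with linear changes of coordinates. For $\X_{z_3}$ it thus gives $\tilde h=h$ and
\begin{equation}\label{eq:kahan}
\begin{aligned}
  \tilde u_\ell-u_\ell&=\e u_\ell(h-\tilde u_\ell)+\e\tilde u_\ell(h-u_\ell)&&(\ell<m)\;,\\
  \tilde v_\ell-v_\ell&=\e(2u_\ell-h)\tilde v_\ell+\e(2\tilde u_\ell-h)v_\ell&&(\ell<m)\;,\\
  \tilde v_m-v_m&=-\e\sum_{\ell<m}(u_\ell\tilde v_\ell+\tilde u_\ell v_\ell)&&(\hbox{$n$ even})\;.
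\end{aligned}
\end{equation}
The first line is the map studied in \cite{KKQTV}. For the full map, the bracket and the integrals have to be
deformed. Let $\Psi_\e$ be the birational map $(u,v)\mapsto(u,p)$ defined by
\begin{equation}\label{eq:Psi}
  p_\ell:=\frac{v_\ell}{1-\e^2(2u_\ell-h)^2}\quad(\ell<m)\;,\qquad
  p_m:=\frac{v_m-\e^2(1-\e^2h^2)\sum_{\ell<m}u_\ell^2p_\ell}{1-\e^4h^4}\;,
\end{equation}
where $p_m$ is present for even $n$ only. For a function $f(u,v)$ we write $f^\e:=f\circ\Psi_\e=f(u,p)$.
\begin{defn}
A map in dimension $n$ is \emph{superintegrable} if it preserves a measure and has $n-1$ functionally independent
integrals. It is \emph{Liouville integrable} if it preserves a Poisson structure, of rank $2r$ say, and has $n-r$
functionally independent integrals in involution.
\end{defn}
\begin{thm}\label{thm:kahan}
For every $n\geq3$, the Kahan discretization {\rm(\ref{eq:kahan})} of $\X_{z_3}$ is equal to
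$\Psi_\e^{-1}\circ\Lambda_\e\circ\Psi_\e$. As a consequence,
\begin{enumerate}
\item[(1)] It preserves the Poisson structure whose only non-zero brackets are $\pb{u_\ell,p_\ell}_\e=1$, and the
  measure $dx_1\cdots dx_n/\prod_{\ell<m}\bigl(1-\e^2(2u_\ell-h)^2\bigr)$;
\item[(2)] It is Liouville integrable, with integrals $z_1,z_3^\e,z_5^\e,\dots$;
\item[(3)] It is superintegrable, with the rational integrals $h,I_\ell^\e,J_\ell^\e$ and, for even $n$, the further
  integral
  $$
    \log|u_1^2p_1|+\frac{(1-\e^2h^2)\,z_2^\e}{2\e z_3^\e}\,\log\left|\frac{1+\e h}{1-\e h}\right|\;.
  $$
\end{enumerate}
\end{thm}
\begin{proof}
For $\ell<m$ put $\alpha_\ell:=1+\e(2u_\ell-h)$ and $\beta_\ell:=2-\alpha_\ell$, so that
$v_\ell=\alpha_\ell\beta_\ell p_\ell$. We omit the index $\ell$, and sums are over $\ell<m$. The first line of
(\ref{eq:kahan}) gives
\begin{equation}\label{eq:ut}
  \tilde u=\frac{(1+\e h)u}\alpha\;,\quad h-\tilde u=\frac{(1-\e h)(h-u)}\alpha\;,\quad
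  \alpha\tilde\beta=1-\e^2h^2\;,\quad\alpha\tilde\alpha=(1-\e h)^2+4\e u\;.
\end{equation}
The second line says that $\beta\tilde v=\tilde\alpha v$, that is,
\begin{equation}\label{eq:pt}
  \tilde p=\frac{\alpha}{\tilde\beta}\,p=\frac{\alpha^2}{1-\e^2h^2}\,p\;.
\end{equation}
With $q:=(1+\e h)/(1-\e h)$, it follows that
\begin{equation}\label{eq:three}
  \frac{\tilde u}{h-\tilde u}=q\,\frac u{h-u}\;,\qquad\tilde u(h-\tilde u)\tilde p=u(h-u)p\;,\qquad
  \tilde u^2\tilde p=q\,u^2p\;.
\end{equation}
In time $\tau$, the flow of (\ref{eq:quad}) multiplies $u/(h-u)$ by $e^{h\tau}$ and preserves $u(h-u)v$. So, for
$|\e h|<1$, the map $(u,p)\mapsto(\tilde u,\tilde p)$ coincides with this flow at the time given by $e^{h\tau}=q$,
except possibly in the coordinate $p_m$. For even $n$, the $\xi_j$ and $\eta_j$ do not depend on $x_n$, because
$P=K_{n-1}$ and $Q\equiv\la K_{n-2}$ modulo $P$. By (\ref{eq:XH}), the map therefore fixes $\xi_j^\e$ and
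multiplies $\eta_j^\e$ by~$q$, for all $n$. For odd $n$ this shows that it is $\Lambda_\e$.

For even $n$ it remains to compute the change in $z_2^\e$. From (\ref{eq:ut}) we get
$$
  u\tilde v+\tilde uv=up\bigl(\alpha\tilde\alpha+(1+\e h)\beta\bigr)=2up\bigl(1+\e^2h^2+\e u(1-\e h)\bigr)\;,
$$
and from (\ref{eq:three}) we get $(1-\e^2h^2)(\tilde u^2\tilde p-u^2p)=2\e h(1+\e h)u^2p$. Combining these with
(\ref{eq:kahan}) and (\ref{eq:Psi}),
\begin{align*}
  (1-\e^4h^4)(\tilde p_m-p_m)&=-2\e\sum up\bigl(1+\e^2h^2+\e u(1-\e h)+\e^2hu(1+\e h)\bigr)\\
  &=-2\e(1+\e^2h^2)\sum up\,(1+\e u)\;.
\end{align*}
Also $\tilde u\tilde p-up=2\e u^2p/(1-\e h)$, by (\ref{eq:ut}) and (\ref{eq:pt}). As $z_2^\e=\sum up+hp_m$, we find
\begin{equation}\label{eq:z2t}
  \widetilde{z_2^\e}-z_2^\e=\frac{2\e}{1-\e^2h^2}\sum up\bigl((1+\e h)u-h(1+\e u)\bigr)
  =-\frac{2\e z_3^\e}{1-\e^2h^2}\;,
\end{equation}
in agreement with (\ref{eq:Lambda}). This proves the conjugacy.

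By Theorem \ref{thm:zk}, $\Lambda_\e$ preserves the bracket (\ref{eq:PB}) and all rational first integrals of
$\X_{z_3}$. Since it fixes $h$, it also preserves the Lebesgue measure. The Jacobian determinant of $\Psi_\e$ is
$\prod(\alpha\beta)^{-1}$, up to a function of $h$. This gives (1) and (2) and, with Proposition \ref{prp:poly}, the
rational integrals in (3). The last function in (3) is invariant by (\ref{eq:three}) and (\ref{eq:z2t}). It is
independent of the others, which do not involve $p_m$.
\end{proof}
\begin{remark}
Celledoni, McLachlan, Owren and Quispel \cite{CMOQ} showed that, for a cubic Hamiltonian and a constant bracket,
Kahan's method always has an invariant measure and a modified Hamiltonian. For odd $n$ the equations
(\ref{eq:kahan}) split into planar systems with parameter $h$, and the factor $\alpha_\ell\beta_\ell$ is the
determinant that appears in their measure. Their result does not provide the integrals $J_\ell^\e$, which link the
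planar systems, nor the symplectic structure for even $n$.
\end{remark}

\appendix
\section{Smoothness and independence of the first integrals}\label{AA}
We complete the proof of Theorem \ref{thm:super}.

\underline{Smoothness.} We work on a bounded subset of $\bbR^n$, at points where $0<|\Delta|\leq1/2$. There
$1/x_i=O(|\Delta|^{-1})$ for $i<n$, and $1/z_{k-2}=O(|\Delta|^{-1})$, because these functions divide $\Delta$.
Hence
$$
  T=O\bigl(|\Delta|^{-1}\log|\Delta|^{-1}\bigr)\;,
$$
and each partial derivative of $T$ is bounded by a multiple of a power of $|\Delta|^{-1}$. A partial derivative of
$\exp(-TM)$ is bounded by $e^{\|TM\|}$ times a polynomial in the norms of the derivatives of $TM$. Therefore each
partial derivative of $e^{-1/\Delta^2}\hat z_i$ is
$$
  O\Bigl(|\Delta|^{-r}\exp\bigl(b\,|\Delta|^{-1}\log|\Delta|^{-1}-\Delta^{-2}\bigr)\Bigr)
$$
for some constants $r$ and $b$, and so it is $O(\Delta^2)$. It follows that the extension by zero is smooth, with all
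derivatives vanishing on $\Delta=0$. By continuity it is a first integral on $\bbR^n$.

\underline{Independence.} The factor $e^{-1/\Delta^2}$ is a non-vanishing function of the Liouville integrals, so we
may leave it out. Since $x\mapsto z$ is a local diffeomorphism on $\Delta\neq0$, we may work in $z$-space. There
$\X_{z_k}$ has a complete flow $\phi_t$, which fixes the Liouville integrals and sends $\mathbf q$ to
$\exp(tM)\mathbf q$. Being a resultant, $R$ is a polynomial in $z$, and $R\circ\phi_t=e^{\kappa t}R$ by (\ref{eq:R}).
Let
$$
  V:=\{z\mid c\kappa R\neq0\}\;,\qquad\Sigma:=\{z\in V\mid |R|=1\}\;.
$$
Then $\Sigma$ is a smooth hypersurface, and $(t,z)\mapsto\phi_t(z)$ is a diffeomorphism from $\bbR\times\Sigma$ to
$V$. Thus $\pi(z):=\phi_{-T(z)}(z)$ defines a submersion $\pi:V\to\Sigma$. Our $n-1$ functions are the components of
$\pi$ other than the one that corresponds to the coordinate $w:=Q(0)$. They have independent differentials at $z$ as
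soon as $\p R/\p w\neq0$ at $\pi(z)$. As $\pi$ is an open map, it suffices to show that $\p R/\p w$ does not vanish on
a non-empty open subset of $\Sigma$. If it did, $\p/\p w$ would be tangent to that subset, and $R$ would be constant
on a segment in the $w$-direction. This is impossible, because $R=\pm c^{\deg Q}\prod_jQ(-\xi_j)$ is a polynomial of
degree $d\geq1$ in $w$, with leading coefficient $\pm c^{\deg Q}\neq0$.

\section{The conditions for the existence of a discretization}\label{AB}
We prove that the conditions in Theorem \ref{thm:disc} are necessary. Suppose that $\X_H$ has an
$\Upsilon$-discretization.

\underline{The form of the map.} The automorphism of $\cK(\e)$ fixes the coefficients of $P$, so it extends to the
splitting field $\cL(\e)$. After composing with an element of $S_d$, we may assume that the extension fixes each
$\xi_j$. It is Poisson, since the bracket extends uniquely. It therefore commutes with the derivations
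$\X_{\xi_i}=\eta_i\,\p/\p\eta_i$ and, in case (c), with $\X_{z_1}=-z_1\,\p/\p z_2$. These derivations then annihilate
$f_j:=\tilde\eta_j/\eta_j$ and, in case (c), $g:=\tilde z_2-z_2$. So the map has the form (\ref{eq:map}), and
(\ref{eq:P1}) and (\ref{eq:P2}) hold. Since $\eta_j=Q(-\xi_j)$ and
$\tilde z_i=z_i+2\e\X_H(z_i)+O(\e^2)$, we obtain from (\ref{eq:XH}) that
\begin{equation}\label{eq:first}
  f_j=1+2\e\pp H{\xi_j}+O(\e^2)\;,\qquad g=-2\e z_1\pp H{z_1}+O(\e^2)\;.
\end{equation}

\underline{Condition (1).} The first step is a differential analogue of the Ore-Sato theorem on hypergeometric
terms, and is close to the argument behind the Horn uniformization in \cite{Kap}. Factor
$$
  f_j=c_j\prod_\sigma\sigma^{a_j^\sigma}\;,
$$
where $c_j\in\kk(\e)$, the $\sigma$ are pairwise non-proportional irreducible polynomials in $\xi$ over $\kk(\e)$, and
$a^\sigma\in\Z^d\setminus\{0\}$. Then (\ref{eq:P1}) becomes
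$$
  \sum_\sigma\frac1\sigma\Bigl(a_j^\sigma\pp\sigma{\xi_i}-a_i^\sigma\pp\sigma{\xi_j}\Bigr)=0\;.
$$
Each $\sigma$ must divide its own numerator. That numerator has lower degree, so it vanishes. The gradient of
$\sigma$ is thus proportional to $a^\sigma$, which means that $\sigma$ is a polynomial in $a^\sigma\cdot\xi$ over
$\kk(\e)$. We now expand $\p\log f_j/\p\e$ term by term as a Laurent series in $\e$ and we take the coefficient of
$\e^0$. By (\ref{eq:first}),
$$
  2\pp H{\xi_j}=b_j+\sum_\sigma a_j^\sigma\rho_\sigma(a^\sigma\cdot\xi)\;,\qquad b_j\in\kk\;,\quad\rho_\sigma\in\kk(t)\;.
$$
Collecting terms, the differential of $H$ with respect to $\xi$ is a finite sum
$\sum_a\rho_a(a\cdot\xi)\,d(a\cdot\xi)$, with $\rho_a\in\kk(t)$, over pairwise non-proportional integer vectors $a$.
On a generic line in $\xi$-space, different terms of this sum have different poles. The differential of a rational
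function has no residues, so no $\rho_a$ has a residue, and $\rho_a=H_a'$ for some $H_a\in\kk(t)$. Then
$H-\sum_aH_a(a\cdot\xi)$ lies in $\kk$ and can be absorbed in one of the terms.

\underline{Condition (2).} We are in case (c). Fix $i$ and $j$, and factor $f_j=f\prod_r(\xi_i-r)^{n_r}$ as a function
of $\xi_i$, over an algebraic closure of the field of the other variables. By (\ref{eq:P2}),
\begin{equation}\label{eq:res}
  -\frac1{z_1}\pp g{\xi_j}=\pp{\log f}{z_1}-\sum_r\frac{n_r}{\xi_i-r}\pp r{z_1}\;.
\end{equation}
For $i=j$ the left hand side has no residues, so all terms of the sum vanish and $\p^2g/\p\xi_j^2=0$. This holds for
every $j$, hence $g$ is a polynomial in $\xi$. For arbitrary $i$, (\ref{eq:res}) shows that the polynomial
$\p g/\p\xi_j$ has no pole at $\xi_i=\infty$, so that it does not depend on $\xi_i$. Thus $g$ has degree at most one
in $\xi$. By (\ref{eq:first}), the same is true of $\p H/\p z_1$.

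\end{document}
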